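\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\bchi}{\overline{\chi}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{On Euler characteristics and the failure of the\\
$p$-primary and $p$-adic Isotropy Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Vishik's theorem that isotropic and numerical Chow
groups over a flexible field differ when the coefficients are $\Z/p^r$, $r>1$, or
$\Z_p$. Both of his existence theorems, for quartic threefolds and for norm
varieties, are obtained in full, without cobordism, cohomological operations or
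motives. We also shorten the proof of his positive result on $I(\infty)$-adic
$BP$-theory.
\end{abstract}

\section{Introduction}

Isotropic Chow groups were introduced in \cite{Iso}, where they describe morphisms
between pure objects of the isotropic motivic categories. A scheme over a field $k$
is {\it $n$-anisotropic} if $n$ divides the degree of each of its closed points. A
class in $\CH_*(X)/n$ is {\it anisotropic} if it is a proper push-forward from such
a scheme, and $(\CH/n)_{iso}(X)$ is the quotient by these classes. For smooth
projective $X$, this group maps onto the quotient $(\CH/n)_{Num}(X)$ by the kernel
of the $\Z/n$-valued degree pairing. Suppose that $k$ is {\it flexible}, that is,
of the form $k_0(t_1,t_2,\ldots)$. Then the map is bijective whenever $n$ is prime
\cite[Theorem 4.12]{INCHKm}.

The same was predicted for $n=p^r$, and in the limit for $\Z_p$-coefficients, in
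\cite[Conjectures 7.1, 7.4]{IN}, and was proved there for $\dim X\le p$. Vishik
\cite[Theorems 2.2, 2.3]{V} refuted both conjectures. He found a counter-example
modulo $4$ on a quartic threefold over any flexible field, and a $p$-torsion
counter-example on a variety of dimension $p^2-1$ over any field of characteristic
zero with $K^M_3(k)/p\ne0$. His proofs lift cycles to $BP$-theory and use
Landweber--Novikov operations. The torsion example depends in addition on Rost
motives, and on the computation of their Chow groups and cobordism in
\cite{R,VY,Y}.

In this note we deduce both theorems from classical intersection theory. On a
$p$-anisotropic scheme, a cycle class of dimension $p-1$ has an Euler characteristic
modulo $p$, which is zero if the class is $p^2$-anisotropic (Proposition
\ref{euler}). It is also zero on norms from an extension of degree $p$. So we can
start from an obvious cycle of Euler characteristic $1$ and make it numerically
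trivial by subtracting a norm. On the quartic (Theorem \ref{quartic}) we subtract a
pair of conjugate lines from a conic. On the norm variety (Theorem \ref{norm}) we
start from a power of the hyperplane class. The place of the motivic computations is
taken by a short Chern class argument, showing that this power becomes divisible by
$p$ over a splitting field (Proposition \ref{div}).

The invariant itself is not new. It is the $K$-theoretic counterpart of the
coefficient of $v_1$ used in \cite{V}, and Proposition \ref{euler} is in substance
\cite[Proposition 14, Lemma 30]{Ko}, which builds on \cite{ELW} and on the degree
formulas of \cite{Za,Ha}. For its use on curves in quadric threefolds see
\cite[Example 15]{Ko} and \cite[Section 3]{BW}. The variety of Theorem \ref{norm} is
the Merkurjev--Suslin variety, as in \cite{V}; its Chow groups are studied by motivic
methods in \cite{Se,KM}. For $p=2$ our class is the familiar torsion element on a
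Pfister neighbour \cite{Ka}. The proof of Proposition \ref{div} borrows the idea of
decomposing the diagonal from \cite{BS}.

The counter-examples occupy Section \ref{examples}. Section \ref{adic} is
independent of them. There a compactness argument replaces the homological algebra
behind \cite[Theorem 3.7]{V}.

\section{Counter-examples}\label{examples}

All fields have characteristic zero, and $p$ is a prime. For a finite extension
$L/k$ we write $N_{L/k}:\CH_*(W_L)\to\CH_*(W)$ for the push-forward.

For a proper $k$-scheme $W$, let $F_d(W)$ be the subgroup of the Grothendieck group
of coherent sheaves generated by the sheaves with support of dimension $\le d$.
There is a surjective homomorphism
\begin{equation}\label{graded}
\CH_d(W)\longrightarrow F_d(W)/F_{d-1}(W)
\end{equation}
which commutes with push-forwards and sends $[Z]$ to $[\OO_Z]$ for every closed
subscheme $Z$ of pure dimension $d$ \cite[Example 15.1.5]{Fu}. Euler characteristics
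$\chi$ are taken over $k$.

\begin{prop}\label{euler}
For $p$-anisotropic proper $k$-schemes $W$, the rule $[Z]\mapsto\chi(\OO_Z)$ defines
homomorphisms
$$\bchi:\CH_{p-1}(W)\longrightarrow\Z/p$$
which commute with push-forwards. They vanish on
\begin{itemize}
\item[$(1)$] push-forwards from $p^2$-anisotropic proper schemes;
\item[$(2)$] the image of $N_{L/k}$, whenever $[L:k]=p$.
\end{itemize}
\end{prop}

\begin{proof}
We first show, for proper $Y$:
\begin{equation}\label{todd}
\text{if $Y$ is $p^r$-anisotropic and $d<r(p-1)$, then }\chi(F_d(Y))\subset p\Z.
\end{equation}
By \eqref{graded}, resolution of singularities and induction on $d$, the group
$F_d(Y)$ is generated by push-forwards of classes $[\OO_Z]$, where $Z$ is a smooth
projective variety of dimension $e\le d$ mapping to $Y$. Such a $Z$ is
$p^r$-anisotropic, so its Chern numbers are divisible by $p^r$. By Riemann--Roch,
$\chi(\OO_Z)$ is the combination of these numbers given by the $e$-th Todd
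polynomial. The $p$-part of the denominator of this polynomial is
$p^{\lfloor e/(p-1)\rfloor}$ \cite[Lemma 1.7.3]{Hi}, which divides $p^{r-1}$. This
proves \eqref{todd}.

By the case $r=1$, the map $\chi$ modulo $p$ factors through
$F_{p-1}(W)/F_{p-2}(W)$. Composing with \eqref{graded} gives $\bchi$, which commutes
with push-forwards because $\chi$ and \eqref{graded} do. The case $r=2$ gives (1).
For (2), note that the cohomology groups of a coherent sheaf on $W_L$ are $L$-vector
spaces, so their dimensions over $k$ are multiples of $p$.
\end{proof}

It therefore suffices to find a $p$-anisotropic smooth projective variety $X$ and a
numerically trivial class $u\in\CH_{p-1}(X)$ with $\bchi(u)\ne0$. For every $r\ge2$,
such a class is zero in $(\CH/p^r)_{Num}(X)$ and non-zero in $(\CH/p^r)_{iso}(X)$.
Over a flexible field it thus refutes the $p$-primary and the $p$-adic conjecture
together. It also stays non-anisotropic over purely transcendental extensions of $k$,
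since these preserve $p$-anisotropy and Euler characteristics.

\begin{thm}[{cf.\ \cite[Theorem 2.2]{V}}]\label{quartic}
Over every flexible field $k$, some smooth quartic $X\subset\PP^4$ carries a
numerically trivial class $u\in\CH_1(X)$ whose image in $\CH_1(X)/4$ is not
anisotropic.
\end{thm}

\begin{proof}
Write $k=F(\lambda)$ and $F=F_0(a,b,c)$, where $a,b,c,\lambda$ are independent
variables, and put $L=k(\sqrt a)$. Give $\PP^4$ the coordinates $x_0,x_1,y_0,y_1,z$,
and set $x,\bar x=x_0\pm\sqrt a\,x_1$ and $y,\bar y=y_0\pm\sqrt a\,y_1$. The forms
$$q=b\,x\bar x+c\,y\bar y-z^2,\qquad
g=xy(x^2+y^2)+\bar x\bar y(\bar x^2+\bar y^2)$$
are defined over $F$. Let $X$ be the quartic $q^2=\lambda g$.

As the generic member of a pencil, $X$ is smooth outside the base locus $q=g=0$. On
that locus the differential of its equation is $-\lambda\,dg$. The binary form
$xy(x^2+y^2)$ has no repeated factor, so $dg$ vanishes only at the point
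$x=\bar x=y=\bar y=0$, where $q\ne0$. Hence $X$ is smooth.

The form $q=\langle b,-ab,c,-ac,-1\rangle$ has no non-trivial zero over $F$: its
coefficients are, up to sign, monomials which are distinct modulo squares, so leading
terms cannot cancel. By Springer's theorem the quadric $q=0$ has no point of odd
degree over $F$. A point of odd degree on $X$ would specialise at $\lambda=0$ to a
zero-cycle of odd degree on this quadric. Hence $X$ is $2$-anisotropic.

Now $X$ contains the conic $C=\{y=\bar y=q=0\}$, and $X_L$ contains the line
$\ell=\{x=\bar y=z=0\}$. Put
$$u=[C]-N_{L/k}[\ell].$$
This class has degree $2-2=0$. By the Lefschetz theorem, $\operatorname{Pic}(X)$ is
generated by $\OO(1)$, so $u$ is numerically trivial. But $\bchi(u)=\chi(\OO_C)=1$.
\end{proof}

For the second example, the line $\ell$ is replaced by a cycle supplied by the
following statement about determinants. We put $m=p(p-1)$, and write $\OO(1)$ and $h$
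for the hyperplane bundle and its first Chern class, as well as for their pull-backs.

\begin{prop}\label{div}
Let $L$ be a field, $c\in L^\times$, and let $W\subset\PP(M_p(L)\oplus L)=\PP^{p^2}$
be the hypersurface $\det(x)=c\,t^p$. For any morphism $f:X\to W$ from a projective
variety, $h^m\cap[X]$ is divisible by $p$ in $\CH_*(X)$.
\end{prop}

\begin{proof}
Suppose first that $f$ maps $X$ into $D=W\cap\{t=0\}$. Then $x$ defines a nowhere
vanishing map $\OO_X^{\oplus p}\to\OO(1)^{\oplus p}$ with zero determinant. A line in
its kernel at the generic point gives a rational map $X\dashrightarrow\PP^{p-1}$. By
the projection formula we may replace $X$ by the closure of the graph, and so assume
that this map is a morphism. Then $x$ factors through the pull-back $Q$ of the
universal quotient bundle of $\PP^{p-1}$, which has rank $p-1$. In other words, $x$
is a nowhere vanishing section of $Q^\vee(1)^{\oplus p}$. The top Chern class of this
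bundle is therefore zero:
$$0=\Big(\sum_{i=0}^{p-1}c_i(Q^\vee)\,h^{p-1-i}\Big)^p
\equiv\sum_{i=0}^{p-1}c_i(Q^\vee)^p\,h^{m-pi}=h^m\pmod p.$$
The last equality holds because $c_i(Q^\vee)^p$ comes from $\CH^{pi}(\PP^{p-1})$,
which is zero for $i>0$.

For the general case, consider $U=W\setminus D=\{\det(x)=c\}$. The pull-back
$\CH_*(X)\to\CH_*(X\times U)$ is onto. Indeed, scaling the first row identifies
$U\times\mathbb G_m$ with $GL_p$, an open subset of an affine space. So any class on
$X\times U$, once pulled back to $X\times U\times\mathbb G_m$, comes from $X$, and we
may restrict this equality to $X\times U\times\{1\}$. By the localisation sequence,
the graph of $f$ can now be written as
$$[\Gamma_f]=\alpha\times[W]+\beta\quad\text{in }\CH_*(X\times W),$$
with $\alpha\in\CH_*(X)$ and $\beta$ supported on $X\times D$. Apply $h^m$, pulled
back from $W$, and push forward to $X$. The left side gives $h^m\cap[X]$. The first
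term on the right gives zero, since $h^m\cap[W]$ has dimension $p-1>0$. The second
gives a multiple of $p$, by the first case applied to each component of $\beta$.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 2.3]{V}}]\label{norm}
Suppose that $K^M_3(k)/p\ne0$. Then some smooth projective $k$-variety $X$ of
dimension $p^2-1$ carries a class $u\in\CH_{p-1}(X)$ with $pu=0$ whose image in
$\CH_{p-1}(X)/p^2$ is not anisotropic.
\end{thm}

\begin{proof}
Choose a symbol $\{a,b,c\}\ne0$ in $K^M_3(k)/p$. By restriction and transfer, it
survives in every extension of degree prime to $p$. We may assume that
$\mu_p\subset k$. Indeed, viewing a $k(\mu_p)$-variety as a $k$-variety keeps its
Chow groups, and multiplies degrees and Euler characteristics by an integer prime to
$p$.

Let $A$ be the cyclic algebra $(a,b)$ of degree $p$. It is split by the extension
$L=k(\sqrt[p]a)$, which has degree $p$. If a field $E$ splits $A$, then $b$ is a norm
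from $E(\sqrt[p]a)$, and so $\{a,b\}=0$ in $K^M_2(E)/p$ by the projection formula
\cite[Section 4.7]{GS}. Consider the geometrically integral hypersurface
$$W=\{\Nrd(x)=c\,t^p\}\subset\PP(A\oplus k)=\PP^{p^2}.$$

To see that $W$ is $p$-anisotropic, we check that $\{a,b,c\}$ vanishes modulo $p$
over any field $E$ over which $W$ has a point $(x:t)$. This is clear if $E$ splits
$A$. Otherwise $A_E$ is a division algebra, as $p$ is prime. Then $t\ne0$, and we may
take $t=1$. A maximal subfield $M\subset A_E$ containing $x$ splits $A$, and
$c=\Nrd(x)=N_{M/E}(x)$. Hence $\{a,b,c\}_E=N_{M/E}\{a,b,x\}=0$ modulo $p$.

Let $f:X\to W$ be a projective resolution of singularities, so that $X$ is
$p$-anisotropic too. By Proposition \ref{div}, we have $h^m=pz$ on $X_L$, for some
$z\in\CH_{p-1}(X_L)$. Put
$$u=h^m-N_{L/k}(z)\in\CH_{p-1}(X).$$
Then $pu=p\,h^m-N_{L/k}(h^m)=0$. On the other hand, $f_*(h^m)$ is the class of a
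linear section $Z$ of $W$, which is a hypersurface of degree $p$ in $\PP^p$.
Therefore
\[
\bchi(u)=\bchi(h^m)=\chi(\OO_Z)=\chi(\OO_{\PP^p})-\chi(\OO_{\PP^p}(-p))=1.\qedhere
\]
\end{proof}

Torsion classes are numerically trivial, and over a flexible field the symbol
$\{t_1,t_2,t_3\}$ is non-zero modulo $p$, as iterated residues show. So
\cite[Conjectures 7.1, 7.4]{IN} fail over every flexible field, for every prime $p$
and every $r\ge2$.

\begin{rem}
Over a flexible field there is an example which does not even need Proposition
\ref{div}, and which has smaller dimension when $p$ is odd. Write
$k=k_1(a,b_1,\ldots,b_p)$ with independent variables, and take the smooth
hypersurface
$$X=\Big\{\sum_{i=1}^p b_i\,(x_i^p-a\,y_i^p)=t^p\Big\}\subset\PP^{2p}.$$
It is $p$-anisotropic, even over $k_1((a))((b_1))\cdots((b_p))$. Indeed, on an
extension of this field of degree prime to $p$, the standard valuation takes values
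in $\Z_{(p)}^{p+1}$. The values of the $2p+1$ coefficients are distinct modulo $p$,
so the terms of the equation cannot cancel. Over $L=k(\sqrt[p]a)$, the $p$ equations
$x_i=\sqrt[p]a\,y_i$ cut out on $X$ a linear space $\Lambda\cong\PP^{p-1}$ with
multiplicity $p$. As above, $u=h^p-N_{L/k}[\Lambda]$ satisfies $pu=0$ and
$\bchi(u)=1$.
\end{rem}

\section{A complement on $I(\infty)$-adic $BP$-theory}\label{adic}

Let $I=I(\infty)=(p,v_1,v_2,\ldots)\subset BP$, and let $X$ be smooth and projective.
In place of $p$-adic Chow groups, \cite[Section 3]{V} considers
$$BP_I^*(X)=\varprojlim_r\,(BP/I^r)^*(X),\qquad
(BP_I)^*_{iso}(X)=\varprojlim_r\,(BP/I^r)^*_{iso}(X).$$
Limits are taken degree by degree. Here a smooth projective $Y$ is called
{\it $I^r$-anisotropic} if the push-forward $BP_*(Y)\to BP$ lands in $I^r$, and the
same term is used for classes pushed forward from such a $Y$. Numerical versions are
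quotients by the kernel of the degree pairing. Like \cite{V}, we rely in this section
on \cite[Theorem 4.8]{INCHKm}, which states that over a flexible field
\begin{equation}\label{level}
(BP/I^r)^*_{iso}(X)=(BP/I^r)^*_{Num}(X)\quad\text{for all }r.
\end{equation}
What has to be justified is the passage to the limit.

\begin{prop}[{cf.\ \cite[Proposition 3.4]{V}}]\label{limit}
Put $N_r=(BP/I^r)^*_{Num}(X)$. Then $(BP_I)^*_{Num}(X)=\varprojlim_r N_r$.
\end{prop}

\begin{proof}
Since $BP^*_I(X)$ maps onto each $(BP/I^r)^*(X)$, the kernel of
$BP_I^*(X)\to\varprojlim N_r$ is exactly the kernel of the pairing. We prove
surjectivity in a given degree $d$.

Rationally, $BP^*(X)$ is isomorphic to $\CH^*(X)\otimes BP\otimes\Q$, with the
pairing twisted by an invertible Todd class \cite[Chapter 4]{LM}. Cycles modulo
numerical equivalence have finite rank, so the torsion-free group $BP^d_{Num}(X)$ has
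finite rank. Pairing with finitely many homogeneous classes therefore embeds it in a
finite sum of graded components of $BP$. Thus it is generated over $\Z_{(p)}$ by
finitely many classes $x_1,\ldots,x_s\in BP^d(X)$.

As $p\in I$, these classes define a map $\Z_p^s\to BP^d_I(X)$. Its composite with the
projection to $N_r^d$ is surjective and factors through $(\Z/p^r)^s$. The preimages
of the components of an element of $\varprojlim N^d_r$ thus form a decreasing
sequence of non-empty closed subsets of the compact space $\Z_p^s$, and so have a
common point.
\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 3.7]{V}}]
Over a flexible field, the isotropic and numerical versions of $BP_I^*(X)$ agree. A
class in $BP^*(X)$ is numerically trivial if and only if it is $I^r$-anisotropic for
all $r$.
\end{thm}

\begin{proof}
The first claim follows from \eqref{level} and Proposition \ref{limit}. By
\eqref{level} and the equality $\bigcap_rI^r=0$, a class is numerically trivial
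exactly when, for each $r$, it is $I^r$-anisotropic modulo $I^r\cdot BP^*(X)$. Since
$[V]\cdot w$ is a push-forward from $V\times X$, it remains to generate $I^r$ by
classes of $I^r$-anisotropic varieties $V$.

We follow \cite[Observation 3.6]{V}, with hypersurfaces in place of norm varieties.
By Milnor's criterion, $I$ is generated by the classes of smooth hypersurfaces of
degree $p$ in $\PP^{p^i}$, $i\ge0$. Let $V$ be a product of $r$ such hypersurfaces,
whose coefficients are distinct variables $t_j$ of $k$. Then $V$ is a localisation of
the universal family, which is a vector bundle over a product of projective spaces.
Hence $BP^*(V)$ is generated over $BP$ by products of linear sections of the $r$
factors. Each section is empty or a hypersurface of degree $p$, so its class lies in
$I$. Thus $V$ is $I^r$-anisotropic.
\end{proof}

\end{document}
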